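\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{question}{Problem}
\theoremstyle{remark}
\newtheorem{zb}[thm]{Example}
\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}\newcommand{\T}{\mathbb T}\newcommand{\IH}{I\!H}
\newcommand{\bn}{\mathbf n}\newcommand{\bs}{\mathbf s}\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}\newcommand{\be}{\mathbf e}\newcommand{\bj}{\mathbf j}
\newcommand{\one}{\mathbf 1}
\newcommand{\cH}{\mathcal H}\newcommand{\cL}{\mathcal L}\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\IC}{IC}\DeclareMathOperator{\SL}{SL}

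\title[Schubert varieties of subspace arrangements]{Equations, singularities, and intersection cohomology of Schubert varieties of subspace arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The syzygies and the intersection cohomology of the Schubert variety of a hyperplane arrangement are governed by its matroid. Crowley, Simpson, and Wang attached a Schubert variety to a subspace arrangement and asked how much of this theory survives.

We show that the topological half fails: two realizations of one polymatroid can have Schubert varieties with different intersection cohomology Betti numbers, both global and local. The algebraic half survives. We find minimal equations and all multigraded Betti numbers, and we prove that the coordinate rings are Cohen--Macaulay. We also determine which of these varieties are normal, disproving a conjecture, and we construct a universal resolution of their singularities.
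\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
Let $\K$ be an algebraically closed field of characteristic $0$. If $V\subset\K^N$ is a linear subspace with matroid $M$, then its closure $Y_V$ in $(\P^1)^N$ has the following properties.
\begin{itemize}
\item Its equations correspond to the circuits of $M$, and $M$ determines its multigraded Betti numbers \cite{AB}.
\item It is normal and Cohen--Macaulay.
\item One modification of $(\P^1)^N$, the stellahedral variety, resolves every $Y_V$ \cite{BHMPWa,EHL}.
\item Over $\C$, the Poincar\'e polynomials of its local and global intersection cohomology are the Kazhdan--Lusztig polynomial and the $Z$-polynomial of $M$ \cite{EPW,PXY}.
\end{itemize}
The last property is the starting point of singular Hodge theory for matroids \cite{BHMPWb}.

\subsection{}
Crowley, Simpson, and Wang \cite{CSW} extended the construction to subspace arrangements. Fix positive integers $\bn=(n_1,\dots,n_N)$ and identify
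\[
\K^{\bn}=\prod_{i=1}^N z\K[z]/(z^{n_i+1}),\qquad \P^{\bn}=\prod_{i=1}^N\P\big(\K[z]/(z^{n_i+1})\big).
\]
An element $a\in\K^{\bn}$ acts on $\P^{\bn}$ as multiplication by $\exp(a)$. A subspace $V\subset\K^{\bn}$ realizes a polymatroid $P$, and its \textbf{Schubert variety} $Y_V$ is the closure of $\exp(V)$ in $\P^{\bn}$. When $V$ is \textbf{polymatroid general} (\textbf{p.g.}, see Section~\ref{s:poly}), $Y_V$ has finitely many $V$-orbits, indexed by the combinatorial flats of $P$.

The analogues of the four properties above are posed as problems in \cite[\S\S5.2, 5.3, 5.5, 5.6]{CSW}. The last of these problems asks whether the intersection cohomology Betti numbers of $Y_V$ are combinatorial. Our first theorem says that they are not.

\begin{thm}\label{t:IH}
There are p.g.\ subspaces $V,V'\subset\C^{\bn}$, defined over $\Q$ and realizing the same polymatroid, such that
\begin{enumerate}
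\item $\dim\IH^k(Y_V)\ne\dim\IH^k(Y_{V'})$ for some $k$, and
\item $Y_V$ and $Y_{V'}$ have different local intersection cohomology Betti numbers at their zero-dimensional orbits.
\end{enumerate}
\end{thm}

Thus no Kazhdan--Lusztig polynomial, $Z$-polynomial, or graded module attached to $(P,\bn)$ can compute the intersection cohomology of $Y_V$. Taking products of copies of $V$ and $V'$ shows that one polymatroid can support arbitrarily many different Poincar\'e polynomials.

\subsection{}
In contrast, the commutative algebra of $Y_V$ is combinatorial. Write a point of $\P^{\bn}$ as $f=(f_i)$ with $f_i=\sum_{j=0}^{n_i}f_{ij}z^j$. Let $R=\K[f_{ij}]$ with its $\Z^N$-grading, and let $\theta=z\frac{d}{dz}$. The multisymmetric lift $\widetilde P$ of $P$ is a matroid on $\widetilde E=\{(i,j):1\le j\le n_i\}$.

Let $C$ be a circuit of $\widetilde P$, and let $S$ be the set of first indices of its elements. The projection $\pi_S(V)$ has dimension $|C|-1$; choose a basis $v^1,\dots,v^{|C|-1}$ of it. Multiplying componentwise, define
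\[
g_C=\det\big(\theta f,\ f\,\theta v^1,\ \dots,\ f\,\theta v^{|C|-1}\big)_C\in R .
\]
The listed tuples are the rows, and column $(i,j)\in C$ holds the coefficient of $z^j$ in the $i$th component.

\begin{thm}\label{t:eq}
Let $V\subset\K^{\bn}$ be p.g., and let $I\subset R$ be the prime ideal of $Y_V$.
\begin{enumerate}
\item The polynomials $g_C$, for $C$ a circuit of $\widetilde P$, minimally generate $I$.
\item The ring $R/I$ is Cohen--Macaulay.
\item The Betti number $\beta_{p,\bs}(R/I)$ vanishes unless $\bs\le\bn$ and $p=|\bs|-\rk(\bs)$. In that case
\[
\beta_{p,\bs}(R/I)=\binom{\bn}{\bs}\sum_{\bb\le\bs\ \mathrm{independent}}(-1)^{\rk(\bs)-|\bb|}\binom{\bs}{\bb}.
\]
\end{enumerate}
\end{thm}

The case $\bn=(1,\dots,1)$ is due to Ardila and Boocher \cite{AB}. The count of generators in (1) was observed in examples in \cite[Example 5.2]{CSW}.

\subsection{}
Two further theorems describe the singularities. Call an index $i$ \textbf{partial} for $\bs$ if $0<s_i<n_i$.

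\begin{thm}\label{t:normal}
Let $V$ be p.g.\ of dimension $d$. Then $Y_V$ is normal if and only if every combinatorial flat $\bs$ of rank $d-1$ either has no partial index, or has exactly one partial index $i$ and $s_i=n_i-1$.
\end{thm}

\begin{zb}
It is conjectured in \cite[Example 5.1]{CSW} that $Y_V$ is normal whenever $V$ is the direct sum of its intersections with the factors of $\K^{\bn}$. This hypothesis is automatic for $N=1$, yet then $Y_V$ is not normal when $1<d<n_1$. For instance, the span of $z,z^2$ in $\K^3$ gives Cayley's ruled cubic surface, which is singular along a line.
\end{zb}

\begin{thm}\label{t:res}
For each $\bn$ there is a smooth projective variety $X_{\bn}$ with a $\K^{\bn}$-equivariant morphism $X_{\bn}\to\P^{\bn}$, an isomorphism over the open orbit, with the following property. For every p.g.\ subspace $V\subset\K^{\bn}$, the strict transform of $Y_V$ is smooth, and the complement of $V$ in it is a simple normal crossings divisor.
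\end{thm}

\subsection{Organization}
Section~\ref{s:back} recalls what we need from \cite{CSW} and constructs transverse slices. Theorem~\ref{t:eq} is proved in Section~\ref{s:eq}, and Theorems~\ref{t:normal} and~\ref{t:res} in Section~\ref{s:sing}.

Sections~\ref{s:kummer} and~\ref{s:IH} prove Theorem~\ref{t:IH} and can be read directly after Section~\ref{s:back}. In the first, we build two hyperplane arrangements with the same matroid whose Kummer covers have different weight polynomials. In the second, we find these covers in slices of Schubert varieties and follow the difference through a Kazhdan--Lusztig recursion. Section~\ref{s:prob} lists what remains open.

\subsection{Notation}
We put $E=\{1,\dots,N\}$ and write $\pi_S$ for the projection to the factors indexed by $S\subset E$. Bold letters denote multisets, that is, elements of $\Z_{\ge0}^N$, ordered componentwise. We set $|\bs|=\sum s_i$, $\binom{\bn}{\bs}=\prod\binom{n_i}{s_i}$, and $F(\bs)=\{i:s_i=n_i\}$. The unit vectors are $\be_i$, and $\one$ is their sum. A subset of $\widetilde E$ has \textbf{type} $\bs$ if $s_i$ of its elements have first index $i$. The coordinate $a_{ij}$ on $\K^{\bn}$ is the coefficient of $z^j$ in the $i$th factor. The \textbf{coordinates of $\bs$} are the $a_{ij}$ with $j\le s_i$.

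\section{Strata and slices}\label{s:back}
We fix a $d$-dimensional subspace $V\subset\K^{\bn}$, recall its combinatorics and the stratification of $Y=Y_V$, and prove three short lemmas.

\subsection{}\label{s:poly}
The polymatroid of $V$ has rank function $\rk_P(S)=\dim\pi_S(V)$. The \textbf{rank} of $\bs\le\bn$ is
\begin{equation}\label{e:rank}
\rk(\bs)=\min_{S\subset E}\Big(\rk_P(S)+\sum_{i\notin S}s_i\Big).
\end{equation}
The \textbf{lift} $\widetilde P$ is the matroid in which sets of type $\bs$ have rank $\rk(\bs)$. The types of its independent sets, bases, and flats are the \textbf{independent multisets}, \textbf{bases}, and \textbf{combinatorial flats} of $P$. A basis of $\bs$ is a maximal independent $\bb\le\bs$.

Suppose $\bc$ is the type of a circuit and has support $S$. A set attaining the minimum \eqref{e:rank} for $\bc$ contains $S$, because $\rk(\bc-\be_i)=\rk(\bc)$ for $i\in S$. Hence $\rk_P(S)=|\bc|-1$, as asserted in the introduction.

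The subspace $V$ is \textbf{p.g.}\ if, for every $\bs\le\bn$, the coordinates of $\bs$ span a subspace of $V^*$ of dimension $\rk(\bs)$. This is the largest dimension possible. We assume from now on that $V$ is p.g.

\begin{lem}\label{l:rel}
Suppose that a linear relation among the coordinates of $\bs$ holds on $V$ and involves some $a_{ij}$. Then on $V$ all of $a_{i1},\dots,a_{in_i}$ are linear combinations of the coordinates of $\bs$.
\end{lem}
\begin{proof}
Let $S$ attain the minimum \eqref{e:rank}. The span of the coordinates of $\bs$ lies in the sum of $\pi_S(V)^*$ and the span of the $a_{kl}$ with $k\notin S$ and $l\le s_k$. By dimension the two spaces are equal, and these $a_{kl}$ are independent modulo $\pi_S(V)^*$. So $i\in S$, and the claim follows.
\end{proof}

\subsection{}
The orbits of $\K^{\bn}$ on $\P^{\bn}$ are $O_{\bs}=\prod_i O_{s_i}$, where $O_{s_i}$ consists of the $f_i$ that vanish to order exactly $n_i-s_i$ at $z=0$. The closure of $O_{\bs}$ is written $\P^{\bs}$.

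\begin{thm}[{\cite[Theorem 1.3, Proposition 4.8, Lemma 4.11]{CSW}}]\label{t:CSW}
The set $Y\cap O_{\bs}$ is nonempty exactly when $\bs$ is a combinatorial flat. It is then a $V$-orbit of dimension $\rk(\bs)$, equal to $\exp(\pi_FV)\times\prod_{i\notin F}O_{s_i}$ with $F=F(\bs)$. The class of its closure is a positive combination of the $[\P^{\bb}]$ with $\bb$ a basis of $\bs$. Every projection $\pi_S(V)$ is p.g.
\end{thm}

For a combinatorial flat $\bs$, let $A^{\bs}\subset\P^{\bn}$ be the affine space of tuples of monic polynomials of degrees $n_i-s_i$. Put $p_{\bs}=(z^{n_i-s_i})_i$. The \textbf{slice} at $\bs$ is the scheme $Y^{\bs}=Y\cap A^{\bs}$.

\begin{lem}\label{l:slice}
The action map $V\times Y^{\bs}\to Y$ is smooth at $(0,p_{\bs})$. Near $p_{\bs}$, the slice is reduced of pure dimension $d-\rk(\bs)$.
\end{lem}
\begin{proof}
Let $F=F(\bs)$. The variety $Z=\exp(\pi_FV)\times\prod_{i\notin F}\P^{n_i}$ is smooth and $V$-stable, it contains $A^{\bs}$, and $Y\cap Z$ is open in $Y$. By Theorem~\ref{t:CSW}, the tangent spaces of $V\cdot p_{\bs}$ and $A^{\bs}$ are complementary in $T_{p_{\bs}}Z$. So $V\times A^{\bs}\to Z$ is smooth at $(0,p_{\bs})$. Now pull back to $Y\cap Z$.
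\end{proof}

\subsection{}
We regard the $a_{ik}$ as rational functions on $\P^{\bn}$ by means of $\exp$. If $f_i/f_{i0}=\prod_l(1-x_{il}z)$, then $a_{ik}=-\frac1k\sum_lx_{il}^k$. The following fact about power sums is well known; see \cite{CKW}.

\begin{lem}\label{l:power}
If $x_1,\dots,x_m\in\K$ and $\sum_lx_l^k=0$ for $m$ consecutive positive integers $k$, then all $x_l$ are zero.
\end{lem}
\begin{proof}
The multiplicities of the distinct nonzero values of the $x_l$ solve a homogeneous Vandermonde system.
\end{proof}

\section{Equations and syzygies}\label{s:eq}
We prove Theorem~\ref{t:eq} by degenerating $I$ to the monomial ideal
\[
J=\sum_{\bc}\prod_{i\in E}(f_{i0},\dots,f_{i,n_i-c_i})^{c_i},
\]
where $\bc$ runs over the types of circuits of $\widetilde P$. Each $g_C$ lies in $I$, because $\theta f=f\,\theta v$ when $f=\exp(v)$.

\subsection{}
We first compare $J$ with the Stanley--Reisner ideal $J'\subset R$, generated by the products $\prod_{(i,j)\in C}f_{ij}$ over circuits $C$. The next lemma is an instance of Murai's results on the color-squarefree operation \cite{Mur}. We include a direct proof of the multigraded statement.

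\begin{lem}\label{l:J}
The rings $R/J$ and $R/J'$ have the same $\Z^N$-graded Betti numbers.
\end{lem}
\begin{proof}
Consider one factor $\K[f_0,\dots,f_n]$. For $0\le c\le n$, let $L_c=(f_0,\dots,f_{n-c})^c$, and let $L'_c$ be generated by the squarefree monomials of degree $c$ in $f_1,\dots,f_n$. Put $L_{n+1}=L'_{n+1}=0$.

A monomial with indices $j_1\le j_2\le\cdots$ lies in $L_c$ exactly when it has degree at least $c$ and $j_c\le n-c$. So $L_c/L_{c+1}$ is free over $\K[f_{n-c},\dots,f_n]$ on $\binom nc$ generators of degree $c$. Likewise $L'_c/L'_{c+1}$ is a sum of $\binom nc$ polynomial rings in $c+1$ variables, generated in degree $c$. For both modules, $\operatorname{Tor}_p(-,\K)$ lies in degree $c+p$ and has dimension $\binom nc\binom{n-c}p$.

Filter the degree $s$ part of the Koszul complex on $f_0,\dots,f_n$ by $L_\bullet$ or by $L'_\bullet$. For $s=0$ the two filtered complexes coincide. For $s>0$ the complex is exact, so it is a filtered direct sum of complexes $\K\xrightarrow{\sim}\K$. Summands with both terms at the same level are filtered contractible. The $c$th graded piece has homology only in degree $s-c$, so every other summand goes from some level $c$ to level $c+1$. The numbers of these summands are determined by the dimensions above. Hence the two filtered complexes are filtered homotopy equivalent.

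The Koszul complex of $R/J$ in degree $\bs$ is the tensor product over $i$ of these complexes, modulo the sum over $\bc$ of the products of the $c_i$th filtration steps. The same holds for $R/J'$ with the second filtration. So the two Koszul complexes are homotopy equivalent.
\end{proof}

Matroid complexes are Cohen--Macaulay. So $R/J$ is Cohen--Macaulay of dimension $d+N$, and its multiplicity is the number $\sum_{\bb}\binom{\bn}{\bb}$ of bases of $\widetilde P$. The independence complex of a restriction $\widetilde P|_A$ has reduced homology only in degree $\rk(A)-1$. By Hochster's formula, the Betti numbers of $R/J$ are therefore those in Theorem~\ref{t:eq}(3).

\subsection{}
Next we bound the degree of $Y$ from below. Write $[Y]=\sum_{\bb}c_{\bb}[\P^{\bb}]$.

\begin{lem}\label{l:deg}
For every basis $\bb$ of $P$, we have $c_{\bb}\ge\binom{\bn}{\bb}$.
\end{lem}
\begin{proof}
The number $c_{\bb}$ is the intersection number of $Y$ with $\Lambda=\{\deg f_i\le n_i-b_i\text{ for all }i\}$. Normalize $f_{i0}=1$ on $\Lambda\cap O_{\bn}$, and give $f_{ij}$ weight $j/(b_i+\frac12)$. Then $a_{ik}$ is homogeneous. Its weight is less than $1$ if $k\le b_i$, and greater than $1$ otherwise.

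The coordinates of $\bb$ form a basis of $V^*$. So $V$ is cut out by equations expressing each $a_{ik}$ with $k>b_i$ in terms of them. The top-weight forms of these equations are the $a_{ik}$ with $k>b_i$, whose only common zero is the origin by Lemma~\ref{l:power}. By the weighted B\'ezout theorem, $Y\cap\Lambda\cap O_{\bn}$ is finite of length
\[
\prod_i\frac{(b_i+1)\cdots n_i}{(n_i-b_i)!}=\binom{\bn}{\bb}.
\]
Both $Y$ and $\Lambda$ are smooth at these points. The rest of $Y\cap\Lambda$ contributes nonnegatively, because the tangent bundle of $\P^{\bn}$ is globally generated \cite[Theorem 12.2]{Ful}.
\end{proof}

\subsection{}
The degeneration has two steps. Fix a general $w\in\K^{\bn}$. Given a multihomogeneous ideal $\mathfrak a$, substitute $f\mapsto\exp(\lambda w)f$ and take the flat limit as $\lambda\to\infty$. Then take the initial ideal for a term order that, among monomials $\prod f_{ij}$ of equal degree, prefers larger $\sum j$ and then smaller $\sum j^2$. Call the result $\mathfrak a_\infty$. This operation preserves inclusions and multigraded Hilbert functions, and it can only increase Betti numbers.

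\begin{lem}\label{l:degen}
If $\mathfrak a$ contains every $g_C$, then $\mathfrak a_\infty\supset J$.
\end{lem}
\begin{proof}
The $g_C$ of type $\bc$ are the coordinates of the component of $\theta f\wedge f\theta v^1\wedge\cdots$ in $\bigotimes_i\bigwedge^{c_i}\K^{n_i}$. The substitution replaces $\theta f$ by $\theta f+\lambda f\theta w$ and then multiplies every row by $\exp(\lambda w)$. This multiplication is an invertible linear map on each $\K^{n_i}$. So the transformed ideal contains $g_C+\lambda h_C$, where $h_C$ is the determinant with first row $f\theta w$. The limit contains $h_C$.

By the Cauchy--Binet formula,
\[
h_C=\sum_{K\text{ of type }\bc}\pm p_K\prod_i\det(f_{i,j-k})_{(i,k)\in K,\ (i,j)\in C},
\]
where $p_K$ is a maximal minor of $(\theta w,\theta v^1,\dots)$, and $f_{il}=0$ for $l<0$. The term of $K_0=\{(i,k):k\le c_i\}$ has strictly the largest index sum. Since $V$ is p.g., the $v^l$ remain independent in the coordinates of $\bc$. Since $w$ is general, $p_{K_0}\ne0$.

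Let $j_1<\dots<j_{c_i}$ be the columns in block $i$. The sum $\sum_l(j_l-\sigma(l))^2$ is uniquely minimized by the identity permutation $\sigma$. So the leading monomial of $h_C$ is $\prod_i\prod_lf_{i,j_l-l}$. As $C$ varies, these monomials generate $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:eq}]
Let $I'\subset I$ be generated by the $g_C$, so that $J\subset I'_\infty\subset I_\infty$. The ring $R/I$ has dimension $d+N$ and multiplicity $\sum c_{\bb}$. By Lemma~\ref{l:deg}, this is at least the multiplicity of $R/J$. So $I_\infty/J$ has dimension less than $d+N$, and it vanishes because $R/J$ is Cohen--Macaulay. Comparing Hilbert functions gives $I'=I$.

The Betti numbers of $R/I$ are at most those of $R/J$, with the same alternating sum in each multidegree. Each multidegree occurs in only one homological degree for $R/J$, so the Betti numbers are equal. This proves (2) and (3). It also proves minimality in (1), since $J'$ has one minimal generator per circuit.
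\end{proof}

The proof forces equality in Lemma~\ref{l:deg}. We record this formula, predicted in \cite[Conjecture 5.3]{CSW}, for use below:
\begin{equation}\label{e:class}
c_{\bb}=\binom{\bn}{\bb}.
\end{equation}

\section{Singularities}\label{s:sing}
We determine the divisorial orbits along which $Y$ is smooth, and then we resolve all the $Y_V$ at once.

\subsection{}
Since $Y$ is Cohen--Macaulay, it is normal exactly when it is smooth in codimension one.

\begin{proof}[Proof of Theorem~\ref{t:normal}]
Let $\bs$ be a combinatorial flat of rank $d-1$, and put $F=F(\bs)$ and $m_i=n_i-s_i$. By Lemma~\ref{l:slice}, it suffices to show that the curve $Y^{\bs}$ is smooth at $p_{\bs}$ exactly when $\bs$ satisfies the stated condition. For each $i\notin F$, the coordinates of $\bs+\be_i$ span $V^*$.

For $i\notin F$, let $\mu_i$ be the order of vanishing of $f_{i0}$ along $D=\overline{Y\cap O_{\bs}}$. It is also the order of $f_{i0}$ on $Y^{\bs}$ at $p_{\bs}$. Choose a basis $\bb$ of $\bs$. It agrees with $\bs$ outside $F$ and is a basis of no other combinatorial flat. By Theorem~\ref{t:CSW} and \eqref{e:class}, the coefficient of $[\P^{\bb}]$ in $[D]$ is $\prod_{j\in F}\binom{n_j}{b_j}$. Its coefficient in the divisor of $f_{i0}$ is $\binom{\bn}{\bb+\be_i}$. Therefore
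\begin{equation}\label{e:mu}
\mu_i=\binom{\bn}{\bs}\frac{m_i}{s_i+1}.
\end{equation}

If $i$ is the only partial index and $m_i=1$, then $\mu_i=1$, so the curve is smooth. Suppose there is no partial index. Then near $p_{\bs}$ the curve is the closure of $\{\exp(\lambda v)\}$, where $v$ spans $V\cap\ker\pi_F$. For $i\notin F$ we have $a_{i1}(v)\ne0$, so $f_{ij}$ has degree exactly $j$ in $\lambda$. Thus $f_{i,n_i-1}/f_{in_i}$ has a simple zero at $\lambda=\infty$, and the curve is again smooth.

Conversely, suppose that the curve is smooth at $p_{\bs}$. Extend its valuation to an algebraic closure of its function field. For $i\notin F$, write $f_i/f_{i0}=\prod_{l=1}^{m_i}(1-x_{il}z)$, and let $\gamma_i>0$ be the largest pole order of the $x_{il}$. Let $\gamma$ be the largest pole order of all the $a_{ik}$; those with $i\in F$ vanish on the slice.

Lemma~\ref{l:power}, applied to the leading coefficients of the $x_{il}$ and to $s_i<k\le n_i$, gives $\gamma\ge(s_i+1)\gamma_i$ for all $i\notin F$. Hence all coordinates of $\bs$ have pole order less than $\gamma$. Since the coordinates of $\bs+\be_i$ span $V^*$, the function $a_{i,s_i+1}$ has pole order $\gamma$. So $\gamma=(s_i+1)\gamma_i$.

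It follows that $a_{ik}$ has pole order less than $k\gamma_i$ for the $m_i-1$ values $s_i+1<k\le n_i$. By Lemma~\ref{l:power} again, all $m_i$ of the $x_{il}$ have pole order $\gamma_i$. So every root of $f_i$ has valuation $\gamma_i=\mu_i/m_i$.

Some coefficient of some monic $f_i$ is a uniformizer, and for that $i$ we have $\gamma_i\le1$. By \eqref{e:mu}, $\binom{\bn}{\bs}\le s_i+1$. If $s_i=0$, there is no partial index. Otherwise $n_i\le\binom{n_i}{s_i}\le\binom{\bn}{\bs}\le s_i+1$, so $s_i=n_i-1$ and no other index is partial.
\end{proof}

\subsection{}
For hyperplane arrangements, the resolution is cut out of the stellahedral variety by a section of a tautological bundle \cite{EHL}. We use analogous local equations. Their transversality will come from changes of the variable $z$.

Let $H=\K^{\bn}\rtimes\prod_i\operatorname{Aut}(\K[z]/(z^{n_i+1}))$. This connected group acts compatibly on $\K^{\bn}$ and $\P^{\bn}$. It sends $a_{ij}$ to an affine function of $a_{i1},\dots,a_{ij}$. So for each $\bs\le\bn$, it acts on the projective space $\P_{\bs}$ whose homogeneous coordinates are $1$ and the coordinates of $\bs$.

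Let $X_{\bn}$ be a functorial log resolution \cite[Chapter 3]{Kol} of the closure of $\K^{\bn}$ in $\P^{\bn}\times\prod_{\bs}\P_{\bs}$. It is a smooth projective $H$-variety that contains $\K^{\bn}$ with simple normal crossings complement.

\begin{proof}[Proof of Theorem~\ref{t:res}]
Let $x$ be a point of the closure $\overline V$ of $V$ in $X_{\bn}$, and let $\cO$ be the local ring of $X_{\bn}$ at $x$. For $e=(i,j)\in\widetilde E$, let $I_e$ be the fractional ideal generated by $1,a_{i1},\dots,a_{ij}$. Because $X_{\bn}$ maps to every $\P_{\bs}$, each $I_e$ and each sum $I_e+I_{e'}$ is generated by one of its listed generators. So the $I_e$ are totally ordered by inclusion. Let $u_e$ be the first listed element that generates $I_e$.

Order $\widetilde E$ so that $I_e$ weakly increases. Let $B$ be the set of $e$ for which $a_e|_V$ is not a combination of earlier coordinates; then $|B|=d$. For $e\notin B$, a form $\lambda_e=a_e-\sum_{b\in B,\,b<e}c_{eb}a_b$ vanishes on $V$. The function $q_e=\lambda_e/u_e$ lies in $\cO$ and vanishes on $\overline V$.

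We claim that the $dq_e$ are independent on the tangent space of the orbit $H\cdot x$. Granting this, the $q_e$ cut out a smooth germ of dimension $d$, which must be $\overline V$. It is transverse to $H\cdot x$, hence to each intersection of boundary divisors through $x$. The theorem follows.

Let $T=\{(i,j):I_{ij}=I_{in_i}\}$. Suppose $a_{ij}$ occurs in $\lambda_e$. Apply Lemma~\ref{l:rel} to the type of $\{e':I_{e'}\subset I_e\}$. It shows that every $a_{il}$ agrees on $V$ with a linear form lying in $I_e$. If $I_{in_i}\supsetneq I_e$, take $a_{il}=u_{in_i}$ and divide this relation by $a_{il}$. We obtain a unit of $\cO$ that vanishes on $\overline V$, which is absurd. So $I_{in_i}\subset I_e$. In particular, either $(i,j)\in T$ or $I_{ij}\subsetneq I_e$.

For a vector field $\eta\in\operatorname{Lie}H$, both $\eta a_e$ and $\eta u_e$ lie in $I_e$. Put $y_e(\eta)=(\eta a_e/u_e)(x)$. For $e\notin B$ we have $e\in T$ and $q_e(x)=0$, so
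\[
(\eta q_e)(x)=y_e(\eta)-\sum_{b\in B\cap T}c'_{eb}\,y_b(\eta)
\]
for some constants $c'_{eb}$. It remains to show that the functionals $y_e$ with $e\in T$ are independent. This can be done one factor at a time.

If $I_{in_i}=\cO$, translations suffice. Otherwise $u_{in_i}=a_{ik}$ for some $k$, and $(i,j)\in T$ exactly when $j\ge k$. For $j<k$, the function $a_{ij}/a_{ik}$ vanishes at $x$. The derivation $z^l\theta$ sends $a_{ij}$ to $(j-l)a_{i,j-l}$, read as $0$ if $j\le l$. So $y_{ij}(z^l\theta)$ is $0$ for $j<k+l$ and is $k$ for $j=k+l$. For $0\le l\le n_i-k$, this is an invertible triangular matrix.
\end{proof}

\section{Kummer covers}\label{s:kummer}
We now work over $\C$ and construct the hyperplane arrangements behind Theorem~\ref{t:IH}. We use the formalism of weights \cite{Sai}. Our local systems are direct summands of complexified variations of mixed Hodge structure of geometric origin, so it applies to them. The \textbf{weight polynomial} of a local system $\cL$ on $X$ is
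\[
w(X,\cL)=\sum_{k,m}(-1)^k\dim\operatorname{Gr}^W_mH^k_c(X,\cL)\,t^m .
\]
It is additive over stratifications. We omit $\cL$ when it is trivial.

For a subspace $L\subset\C^N$, put $L^\circ=L\cap(\C^*)^N$. For a tuple $\chi$ of roots of unity, let $\cL_\chi$ be the rank one local system on $(\C^*)^N$ with monodromy $\chi_i$ about the $i$th coordinate hyperplane. Define
\[
\kappa_{\bn}(L)=\sum_{\chi:\ \chi_i\text{ has order }n_i\text{ for all }i}w(L^\circ,\cL_\chi).
\]
This is the primitive part of the weight polynomial of the \textbf{Kummer cover} $\{x:(x_i^{n_i})_i\in L^\circ\}$.

\begin{prop}\label{p:kummer}
There are $\bn$ and subspaces $L,L'\subset\C^N$, defined over $\Q$ and with the same matroid, such that $\kappa_{\bn}(L)\ne\kappa_{\bn}(L')$.
\end{prop}

For comparison, the spectrum of an arrangement is combinatorial \cite{BS}, and the Hodge--Deligne polynomial of its Milnor fiber is locally constant on the realization space \cite{KU}.

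The proof starts from two line arrangements that differ by a sign invisible to their matroid. We convert this sign into the parity of the ranks of certain local systems. We then detect the parity with an odd fiber power.

\subsection{}
The sign we use is of the kind introduced by Guerville-Ball\'e and Viu-Sos \cite{GV}, building on \cite{AFG}, to construct Zariski pairs.

Properly color the $30$ edges of the dodecahedron with colors $c\in\Z/3$. Let $\mathbb G$ be the group of $g\in(\C^*)^{30}$ such that $\prod_{e\ni v}g_e=1$ at each of the $20$ vertices $v$. Multiplying these equations shows that $\epsilon(g)=\prod_eg_e$ is $\pm1$.

\begin{lem}\label{l:dodeca}
Each value of $\epsilon$ is attained by a rational $g\in\mathbb G$ with distinct entries, such that three entries have product $1$ only when their edges share a vertex.
\end{lem}
\begin{proof}
The identity has $\epsilon=1$. The element that is $-1$ on one pentagon and $1$ elsewhere has $\epsilon=-1$. Multiply each by a general rational point of the split torus $\mathbb G^\circ$. It suffices to check that the forbidden monomials are nonconstant on $\mathbb G^\circ$.

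If one were constant, its exponent on each edge $vv'$ would be $\lambda_v+\lambda_{v'}$ for some $\lambda\in\Q^{20}$. Delete the two or three edges with nonzero exponent. They are not the three edges at a vertex, so the remaining graph is connected. It also contains a pentagon. Hence $\lambda=0$, a contradiction.
\end{proof}

Fix such a $g$. Use coordinates $x_1,x_2$ on $\C^2\subset\P^2$, put $x_3=1$, and let $\T=(\C^*)^2$. For an edge $e$ of color $c$, let $H_e$ be the line $x_c=g_ex_{c+1}$. The $H_e$ and the three coordinate lines are the \textbf{fixed lines}. Their complement is $U\subset\T$. In $\T$, two of the $H_e$ meet exactly when their colors differ, and three meet exactly when their edges share a vertex. So the incidences of the fixed lines do not depend on $\epsilon$.

\subsection{}
We place a hypergeometric local system along each $H_e$. For $\alpha_0,\alpha_1,\alpha_2\in\{\pm\frac14\}$, consider the rank one local system defined by
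\[
y^{\alpha_0}(y-x_c)^{\alpha_1}(y-g_ex_{c+1})^{\alpha_2}
\]
on the punctured $y$-line over $x\in U$. Its monodromy is nontrivial at all four punctures. So its compactly supported cohomology lies in degree $1$, and forms a local system $\cH_e$ on $U$ that is pure of weight $1$ and has rank $2$.

Up to a rank one twist from $\T$, the system $\cH_e$ is the pullback of an irreducible Gauss hypergeometric system along $\lambda_e=x_c/(g_ex_{c+1})$. The map $\lambda_e:U\to\P^1\setminus\{0,1,\infty\}$ is surjective on fundamental groups. The local exponents of $\cH_e$ along $x_c=0$, along $H_e$, and along $x_{c+1}=0$ differ by $\alpha_0+\alpha_1$, $\alpha_1+\alpha_2$, and $\alpha_0+\alpha_2$, respectively. All exponents lie in $\frac14\Z$, and one exponent along $H_e$ is $0$.

Let $\mathcal K$ be a rank one local system on $\T$ with monodromy of order $3$ about $x_1=0$ and of order $5$ about $x_2=0$. A \textbf{constituent} is an irreducible summand of $\mathcal K\otimes\bigotimes_e\cH_e$, for some choice of $\mathcal K$ and of three exponents for each edge. Constituents are pure of weight $30$. None is self-dual, because all its eigenvalues about $x_1=0$ have the same nontrivial $3$-primary part.

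Let $\mu:\P^2\to\P^2$ be the map $x_c=u_c^2$. The preimage of $H_e$ consists of the two lines $u_c=\pm\sqrt{g_e}\,u_{c+1}$.

\begin{lem}\label{l:const}
Every constituent has rank $4$ or rank at least $8$, and rank $4$ occurs. A constituent of rank $4$ has the form $\mu_*\cL$ with $\cL$ of rank one. For each $e$, the monodromy of $\cL$ is $-1$ about one line over $H_e$ and $1$ about the other.
\end{lem}
\begin{proof}
Let $T_0,T_1,T_\infty$ be the local monodromies of the Gauss system of $e$. By irreducibility, $T_1$ is not scalar. Suppose that the normal closure of $T_1$ acts reducibly. By Clifford's theorem it acts by two distinct characters, whose eigenlines are exchanged by $T_0$ and by $T_\infty$. These two operators then have trace zero, so $\alpha_0=\alpha_1=\alpha_2$.

Conversely, suppose the three exponents are equal; we then call $e$ \emph{dihedral}. The $T_j$ are involutions in $\operatorname{PGL}_2$ with product $1$, so they commute there. Hence the normal closure of $T_1$ acts reducibly. In this case $T_1$ has eigenvalues $\pm1$.

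Let $\Pi$ be the kernel of $\pi_1(U)\to\pi_1(\T)=\Z^2$. It is generated by the conjugates of the meridians of the $H_e$, and those of $H_e$ act trivially on every factor other than $\cH_e$. Suppose that $m$ edges are not dihedral. Then the tensor product is a sum of pairwise nonisomorphic irreducible $\Pi$-modules of dimension $2^m$. They are indexed by the choice of an eigenline for each dihedral edge.

The group $\Z^2$ permutes these choices through $(\Z/2)^2$. A loop changes the choice at $e$ exactly when $\lambda_e$ has odd winding number along it. Constituents correspond to orbits. If $m\le2$, there are dihedral edges of every color, so the orbits are free and the rank is $2^{m+2}$. If $m\ge3$, the rank is at least $8$.

When $m=0$, each constituent is induced from $\mu^{-1}(U)$. The inducing system is the product of $\mu^*\mathcal K$ and one rank one summand of each $\mu^*\cH_e$. A deck transformation exchanges the two summands of $\mu^*\cH_e$ and also the two lines over $H_e$. This gives the last assertion.
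\end{proof}

\subsection{}
We now add moving lines. Fix a large even integer $r$ and general rational linear forms $\ell_1,\dots,\ell_r$ on $\C^2$. For $\beta\in\C^r$, let $\Lambda\subset\P^2$ be the union of the lines $\ell_j=\beta_j$. Let $\cS$ be the rank one local system defined by $\prod_j(\ell_j(x)-\beta_j)^{1/2}$. Let $B\subset\C^r$ be the set of $\beta$ for which no moving line passes through a common point of two other lines, fixed or moving.

For a constituent $\cP$, the groups $H^2_c(U\setminus\Lambda,\cP\otimes\cS)$ form a local system $\cW(\cP)$ on $B$, with weights at most $32$. Let $\cV(\cP)$ be its quotient of weight $32$, which is semisimple.

\begin{lem}\label{l:parity}
For $\beta\in B$, the groups $H^k_c(U\setminus\Lambda,\cP\otimes\cS)$ vanish for $k\ne2$. The rank of $\cV(\cP)$ is $\frac12r^2\rk\cP+O(r)$. If $\rk\cP=4$, then $(-1)^{\rk\cV(\cP)}=\epsilon(g)$.
\end{lem}
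\begin{proof}
Let $\mathcal Q$ be a perverse sheaf on $\P^2$, constructible with respect to the fixed lines. The divisor $\Lambda$ has normal crossings and is transverse to the strata, and $\cS$ has monodromy $-1$ about each component. So $\mathcal Q\otimes\cS$ has the same cohomology on $\P^2\setminus\Lambda$ with and without compact supports. As $\P^2\setminus\Lambda$ is affine, Artin vanishing puts this cohomology $\Psi(\mathcal Q)$ in one degree. Thus $\Psi$ is exact, preserves purity, and commutes with duality. The first claim follows.

The extension of $\cP[2]$ by zero surjects onto $\IC(\cP)$ with a kernel of lower weights. So the fiber of $\cV(\cP)$ is $\Psi(\IC(\cP))$, and its dimension is the Euler characteristic of $\IC(\cP)$ on $\P^2\setminus\Lambda$. The open stratum has Euler characteristic $\frac12r^2+O(r)$, and the other strata contribute $O(r)$. This proves the second claim.

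Let $\cP=\mu_*\cL$ have rank $4$, and let $u_c=\gamma_eu_{c+1}$ be the line over $H_e$ with monodromy $-1$. At each vertex $v$, the number $\prod_{e\ni v}\gamma_e$ is $\pm1$. It is $1$ exactly when the three chosen lines meet. The product of these $20$ signs is $\prod_e\gamma_e^2=\epsilon(g)$. So if the chosen lines have $\tau$ triple points in $\T$, then $(-1)^\tau=\epsilon(g)$.

The stalks of $\IC(\cL)$ vanish on the chosen lines and on the coordinate lines. At smooth and double points in $\T$, this is the normal crossings computation. At the remaining points, the product of the monodromies of the lines through the point is nontrivial. Indeed, it is $-1$ at a triple point in $\T$, and its order is divisible by $3$ or $5$ on a coordinate line.

Since $\IC(\cP)=\mu_*\IC(\cL)$, the rank of $\cV(\cP)$ is the Euler characteristic of the complement in $\T$ of the chosen lines and $\mu^{-1}(\Lambda)$. There are $300$ pairs of differently colored edges, so the complement of the chosen lines has Euler characteristic $300-\tau$. From it we remove a fourfold cover of $\Lambda\cap\T$ with $60r$ points deleted. That set has even Euler characteristic, so $\rk\cV(\cP)\equiv\tau\pmod2$.
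\end{proof}

\subsection{}
We compute the monodromy of $\cV(\cP)$ by Katz's method of moments \cite{Kat}. We need the following case of a theorem of Guralnick and Tiep \cite[Theorem 1.4]{GT}. If $G\subset\operatorname{GL}(W)$ is closed, $G^\circ$ is reductive, $\dim W\ge5$, and $\dim\operatorname{End}_G(W^{\otimes4})\le24$, then $G\supset\SL(W)$.

\begin{lem}\label{l:big}
For every constituent $\cP$, the algebraic monodromy group of $\cV(\cP)$ contains the special linear group.
\end{lem}
\begin{proof}
Let $\Omega$ be the set of $(\beta,x^1,\dots,x^8)\in\C^r\times U^8$ with $\ell_j(x^h)\ne\beta_j$ for all $j,h$. Let $\mathcal F$ be the tensor product of $\cP\otimes\cS$ at $x^1,\dots,x^4$ and its dual at $x^5,\dots,x^8$. It is pure of weight $0$. Put $q=2r+16$.

Call $(x^h)$ \emph{paired} if every point occurs in it an even number of times. If $(x^h)$ is not paired, some point occurs an odd number of times. All but at most seven of the $\ell_j$ separate it from the other points. For those $j$, the system $\mathcal F$ has a monodromy equal to $-1$ on the punctured $\beta_j$-line. So the fiber of $\Omega$ over $(x^h)$ has no compactly supported cohomology above degree $r+7$. Hence the unpaired part of $\Omega$ has none above degree $r+39$, which is less than $q$.

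The paired part is closed, with one component of dimension $q/2$ for each perfect matching of $\{1,\dots,8\}$. On such a component the factors $\cS$ cancel. The system $\cP$ is irreducible and not self-dual. So a component contributes one dimension to the top cohomology if its matching pairs $\{1,\dots,4\}$ with $\{5,\dots,8\}$, and none otherwise. Thus $\dim H_c^q(\Omega,\mathcal F)\le24$.

Let $\Omega_B$ be the part of $\Omega$ over $B$. The kernel of $H^q_c(\Omega_B,\mathcal F)\to H^q_c(\Omega,\mathcal F)$ has weights less than $q$. By Lemma~\ref{l:parity} and its proof, $H^q_c(\Omega_B,\mathcal F)$ has a quotient of pure weight $q$ that is isomorphic to
\[
H^{2r}_c\big(B,\cV(\cP)^{\otimes4}\otimes(\cV(\cP)^\vee)^{\otimes4}\big).
\]
So this space has dimension at most $24$. It is dual to the space of endomorphisms of $\cV(\cP)^{\otimes4}$, and the theorem of Guralnick and Tiep applies.
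\end{proof}

\subsection{}
We assemble these local systems from a hyperplane arrangement. Let $s\mapsto\beta(s)$ be a general rational affine line in $\C^r$, and let $B_1=\{s:\beta(s)\in B\}$. By Zariski's theorem, $\pi_1(B_1)\to\pi_1(B)$ is surjective. In the space with coordinates $s,x_1,x_2,(y_e)_e$, take the following hyperplanes, each with a label:
\[
\begin{array}{c|ccccc}
\text{equation}&x_c-g_ex_{c+1}&\ell_j(x)-\beta_j(s)&x_1&y_e,\ \ y_e-x_c,\ \ y_e-g_ex_{c+1}&x_2\\\hline
\text{label}&1&2&3&4&5
\end{array}
\]
Let $\mathcal A^k(g)$ consist of $k$ copies of this arrangement that share only the coordinate $s$, together with the \textbf{vertical} hyperplanes $s=\sigma$ for $\sigma\in\C\setminus B_1$.

\begin{lem}\label{l:same}
The matroid of the cone over $\mathcal A^k(g)$ is the same for both values of $\epsilon(g)$.
\end{lem}
\begin{proof}
This matroid is determined by which intersections of hyperplanes are nonempty and by their dimensions. Consider an intersection of labeled hyperplanes from one copy. Each $y_e$ is either free or can be eliminated. What remains is an intersection $F\subset\C^2$ of fixed lines and a set $J$ of moving lines.

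Suppose $F\ne\emptyset$. If $|J|\le\dim F$, the remaining equations have solutions for every $s$, of dimension $\dim F-|J|$. If $|J|>\dim F+1$, they have none, since $\beta(s)$ avoids subspaces of codimension two. If $|J|=\dim F+1$, they have one solution, at a value $s=\sigma(F,J)$.

Distinct pairs $(F,J)$ of the last kind define distinct hyperplanes in $\C^r$, and these hyperplanes make up $\C^r\setminus B$. So the $\sigma(F,J)$ are distinct and make up $\C\setminus B_1$. None of this depends on $\epsilon$. Every intersection in $\mathcal A^k(g)$ is a fiber product over the $s$-line of such intersections and of vertical hyperplanes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:kummer}]
Let $X$ be the complement of $\mathcal A^k(g)$, and fix $k_0\ge1$. Consider the rank one local systems on $X$ whose monodromy has order equal to the label on labeled hyperplanes, and order dividing $k_0$ on vertical ones. Let $\Sigma(g)$ be the sum of their weight polynomials.

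The cone has complement $X\times\C^*$, on which a rank one system has no cohomology unless it comes from $X$. So $(t^2-1)\Sigma(g)$ is a finite sum of polynomials $\kappa_{\bn}$ of the cone, over a set of $\bn$ that does not depend on $g$. By Lemma~\ref{l:same}, it suffices to find $k$ and $k_0$ for which $\Sigma(g)$ depends on $\epsilon(g)$.

Push forward to $B_1$, first along the $y_e$ and then along $x$. This gives
\[
\Sigma(g)=\sum_{\psi^{k_0}=1}w(B_1,\cW^{\otimes k}\otimes\psi),
\]
where $\psi$ runs over characters of $\pi_1(B_1)$, and $\cW$ is a direct sum of all the $\cW(\cP)$ with positive multiplicities. Let $\cV$ be the corresponding sum of the $\cV(\cP)$. Only $H^2_c$ can have weight $32k+2$. So the coefficient of $t^{32k+2}$ in $\Sigma(g)$ counts the rank one summands of $\cV^{\otimes k}$ of order dividing $k_0$.

First let $\epsilon(g)=-1$. Choose a constituent $\cP$ of rank $4$ and put $k=\rk\cV(\cP)$. By Lemma~\ref{l:parity}, $k$ is odd and $k=2r^2+O(r)$. The local monodromies of $\det\cV(\cP)$ are roots of unity, so it has some finite order $k_0$. It is a summand of $\cV^{\otimes k}$, so the coefficient is positive.

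Now let $\epsilon(g)=1$, with the same $r$, $k$, and $k_0$. By Lemmas~\ref{l:const} and~\ref{l:parity}, each $\cV(\cP)$ has rank that is even or greater than $k$. Let $G$ be the simply connected cover of the derived group of the connected monodromy group of $\cV$. By Lemma~\ref{l:big}, each $\cV(\cP)$ is the standard representation, or its dual, of one simple factor of $G$.

In a tensor product of $k$ such representations, some factor $\SL_m$ acts on an odd number of them. Its center acts by $\zeta\mapsto\zeta^j$ with $j$ odd and $|j|\le k$. Since $m$ is even or greater than $k$, this action is nontrivial. So $\cV^{\otimes k}$ has no $G$-invariants, hence no rank one summand. The coefficient is zero.
\end{proof}

\section{Intersection cohomology}\label{s:IH}
We attach a Schubert variety to a hyperplane arrangement with exponents, give a recursion for its intersection cohomology, and prove Theorem~\ref{t:IH}.

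\subsection{}
For a subspace $L\subset\C^N$ of dimension $\rho$, put
\[
V(L)=\{a\in\C^{\bn}:(a_{1n_1},\dots,a_{Nn_N})\in L\}.
\]
It has dimension $d=|\bn|-N+\rho$, and its polymatroid depends only on $\bn$ and the matroid of $L$. The coordinates of $\bs$ span a space of dimension $\rk_P(F)+\sum_{i\notin F}s_i$ with $F=F(\bs)$. By \eqref{e:rank}, $V(L)$ is p.g.

Let $Y=Y_{V(L)}$. For combinatorial flats $\bs\le\bs'$, define
\[
Z=\sum_k(-t)^k\dim\IH^k(Y),\qquad K_{\bs}=\sum_k(-t)^k\dim\IH^k_{p_{\bs}}(Y),\qquad Q_{\bs\bs'}=w(Y^{\bs}\cap O_{\bs'}),
\]
where $\IH_p$ denotes the stalk at $p$. Then $K_{\bn}=1$, and $\deg K_{\bs}<d-\rk(\bs)$ for $\bs\neq\bn$. The next lemma follows the standard Kazhdan--Lusztig argument, as in \cite{EPW,PXY}.

\begin{lem}\label{l:KL}
We have $Z=\sum_{\bs}t^{2\rk(\bs)}K_{\bs}$ and
\[
t^{2(d-\rk(\bs))}K_{\bs}(t^{-1})=\sum_{\bs'\ge\bs}Q_{\bs\bs'}K_{\bs'}.
\]
\end{lem}
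\begin{proof}
Let $\lambda\in\C^*$ act on the $i$th factor by $z\mapsto\lambda^{n/n_i}z$, where $n=\prod n_i$. This scales every $a_{in_i}$ by $\lambda^n$, so it preserves $V(L)$. As $\lambda\to\infty$, it contracts $Y^{\bs}$ to $p_{\bs}$. Hence the map of Lemma~\ref{l:slice} is smooth everywhere, and $\IC_Y$ restricts to $\IC_{Y^{\bs}}$ up to shift.

By the contraction lemma \cite{Spr}, the stalk at $p_{\bs}$ equals $\IH^*(Y^{\bs})$ and is pure. By duality, the left side of the recursion is the weight polynomial of $\IH^*_c(Y^{\bs})$. The cohomology sheaves of $\IC_Y$ are constant along orbits, so additivity gives the right side. The formula for $Z$ follows in the same way from the purity of $\IH^*(Y)$.
\end{proof}

\begin{zb}
Let $L=\{x_1+x_2+x_3=0\}$ and $\bn=(3,3,3)$. The slice at $(2,2,2)$ is the closure of $\{\sum_if_{i0}^{-3}=0\}$, a cone over a curve of geometric genus one. So $K_{(2,2,2)}=1-2t$ and $\IH^{13}(Y)\neq0$. Thus the vanishing of odd intersection cohomology also fails for subspace arrangements.
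\end{zb}

\subsection{}
We isolate the contribution of $\kappa_{\bn}$. Among the triples $(L,L',\bn)$ in Proposition~\ref{p:kummer}, choose one with $N$ minimal, and then with $|\bn|$ minimal. Put
\[
\Delta=t^{-\rho}\big(\kappa_{\bn}(L)-\kappa_{\bn}(L')\big)\ne0 .
\]
The matroid is loopless because $L^\circ\ne\emptyset$, and $\rho<N$ because $L\ne L'$. Moreover, every $n_i$ is at least $2$. Indeed, if $n_i=1$, then additivity expresses $\kappa_{\bn}(L)$ through the deletion and the contraction of $i$. Every $\bs\le\bn-\one$ is an independent combinatorial flat.

\begin{lem}\label{l:Q}
The polynomials $Q_{\bs\bs'}$ of $L$ and $L'$ agree unless $\bs'=\bn$ and $\bs=\bn-\one-\bj$ with $\bj\ge\mathbf 0$. In that case, their difference is $t^{\rho+|\bj|}$ times the coefficient of $\xi^{\bj}$ in
\[
\Delta\prod_i(1-\xi_i/t)\,M_i(\xi_i),
\]
where $M_i\in\Z[\xi_i]$ is a polynomial with constant term $1$ and degree at most $n_i-2$.
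\end{lem}
\begin{proof}
Put $m_i=n_i-s_i$ and $F'=F(\bs')$. By Theorem~\ref{t:CSW}, $Y^{\bs}\cap O_{\bs'}$ consists of tuples of monic polynomials of prescribed degrees and orders at $0$, subject to $(a_{in_i})_{i\in F'}\in\pi_{F'}(L)$. Stratify it by the support $S\subset F'\setminus F(\bs)$ of this vector.

Let $\Phi_{n,m}$ be the set of polynomials $\varphi$ of degree $m$ such that $\varphi(0)=1$ and the coefficient of $z^n$ in $\log\varphi$ is $1$. The $n$th roots of unity act on it by rescaling $z$. Write $f_i/f_{i0}=\varphi_i(x_iz)$ for $i\in S$. Up to a factor that does not depend on $L$, the stratum of $S$ is then the quotient of
\[
\big(\text{the Kummer cover of }\pi_{F'}(L)\cap\C^S\big)\times\prod_{i\in S}\Phi_{n_i,m_i}
\]
by the covering group. The weight filtration is defined over $\Q$, so the weight polynomial of an eigenspace in $H^*_c(\Phi_{n,m})$ depends only on the order of the character. Hence the weight polynomial of the stratum is a universal linear combination of the $\kappa_{\mathbf k}(\pi_{F'}(L)\cap\C^S)$ with $k_i\mid n_i$.

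By minimality, only the term with $S=E$ and $\mathbf k=\bn$ can differ between $L$ and $L'$. It occurs exactly when $F'=E$ and $F(\bs)=\emptyset$. Its coefficient is $\prod_i\phi_{n_i,m_i}$, where $\phi_{n,m}$ is the weight polynomial of the eigenspace of a faithful character.

The union of the $\Phi_{n,l}$ with $l\le m$ is the quotient of the affine Fermat hypersurface $x_1^n+\dots+x_m^n=-n$ by the symmetric group. The nontrivial eigenspaces of this Milnor fiber lie in degree $m-1$ and are pure. So $\sum_{l\le m}\phi_{n,l}=\nu_m(-t)^{m-1}$ for some integers $\nu_m$. We have $\nu_1=1$. Also $\nu_n=0$, since for $m=n$ the union is an affine space. Take $M_i=\sum_{j<n_i}\nu_{j+1}(-\xi_i)^j$, with the numbers $\nu_m$ formed for $n=n_i$.
\end{proof}

\subsection{}
It remains to show that this difference is not cancelled in $Z$ or in $K_{\mathbf 0}$.

\begin{proof}[Proof of Theorem~\ref{t:IH}]
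Take $V=V(L)$ and $V'=V(L')$. The recursion and the degree bound determine the $K_{\bs}$ by downward induction. By Lemma~\ref{l:Q}, they agree for $L$ and $L'$ whenever $F(\bs)\ne\emptyset$.

Collect the other differences in the ring $\Z[t^{\pm1}][\xi_1,\dots,\xi_N]/(\xi_1^{n_1},\dots,\xi_N^{n_N})$ by setting
\[
D=\sum_{\bj\le\bn-\one}t^{-\rho-|\bj|}\big(K_{\bn-\one-\bj}(L)-K_{\bn-\one-\bj}(L')\big)\xi^{\bj}.
\]
Put $E_\pm=\prod_i(1-t^{\pm1}\xi_i)$ and $M=\prod_iM_i$. Let a bar denote $t\mapsto t^{-1}$, and let $\langle\cdot\rangle$ denote the coefficient of $\xi^{\bn-\one}$. By Lemma~\ref{l:KL},
\[
K_{\mathbf 0}(L)-K_{\mathbf 0}(L')=t^d\langle D\rangle,\qquad Z(L)-Z(L')=t^d\langle D/E_+\rangle .
\]
We show that both are nonzero.

Monic polynomials of degree $l$ with nonzero constant term form a variety whose weight polynomial is the coefficient of $\xi^l$ in $(1-\xi)/(1-t^2\xi)$. When $F(\bs')=\emptyset$, the polynomial $Q_{\bs\bs'}$ is the product of these over $l=s_i'-s_i$. Subtracting the recursions for $L$ and $L'$ therefore gives
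\[
\overline D=\frac{E_-}{E_+}D+\Delta E_-M .
\]
With $A=E_-D$, this reads $\overline A-A=\Delta E_+E_-M$. By the degree bound, $A$ involves only negative powers of $t$. Writing $[\,\cdot\,]_{>0}$ for the terms with positive powers of $t$, we obtain
\begin{equation}\label{e:D}
\overline A=[\Delta E_+E_-M]_{>0},\qquad D=\overline A/E_--\Delta E_+M .
\end{equation}
Setting $\xi=0$ shows that $\overline\Delta=-\Delta$. So $\Delta=\sum_{l=e}^{\rho}\delta_l(t^l-t^{-l})$ with $\delta_e\ne0$ and $1\le e\le\rho<N$.

Grade the ring by giving $t$ and every $\xi_i$ degree one. Then $E_-$ is homogeneous of degree $0$, while $E_+$ and $M$ equal $1$ plus terms of positive degree. In each monomial of $E_+E_-M$, the exponent of $t$ is at most the degree in $\xi$. So a term of $\overline A$ that comes from $t^{-l}$ has degree greater than $l$. Hence the lowest-degree part of $\overline A$ is $\delta_e[t^eE_-]_{>0}$, of degree $e$.

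Both $\overline A/E_-$ and $\overline A/(E_-E_+)$ therefore have degree $e$ part $\delta_e[t^eE_-]_{>0}/E_-$. Since every $n_i\ge2$,
\[
\big\langle[t^eE_-]_{>0}/E_-\big\rangle=t^{e-|\bn-\one|}\sum_{j<e}(-1)^j\binom Nj=(-1)^{e-1}\binom{N-1}{e-1}t^{e-|\bn-\one|}\ne0 .
\]

Finally, consider the second term of $D$ in \eqref{e:D}. Since $\deg M_i\le n_i-2$, we have $\langle\Delta M\rangle=0$, and $\langle\Delta E_+M\rangle$ is an integer multiple of $t^N\Delta$. The latter has only positive powers of $t$, whereas $e-|\bn-\one|<0$. So neither cancels the term found above, and both $\langle D\rangle$ and $\langle D/E_+\rangle$ are nonzero.
\end{proof}

\section{Problems}\label{s:prob}
\subsection{}
The example in Theorem~\ref{t:IH} is extracted from a very large arrangement by a minimality argument, so it is not explicit.
\begin{question}
Find the least rank of a polymatroid for which the intersection cohomology Betti numbers depend on the realization.
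\end{question}

\subsection{}
Lemma~\ref{l:KL} and the proof of Lemma~\ref{l:Q} compute these Betti numbers from Kummer covers, but only for subspaces of the form $V(L)$. The slices of other Schubert varieties need not carry the contracting action that we used, and we have no formula for them.
\begin{question}
Express $\IH^*(Y_V)$ through Kummer covers of minors of $V$, for every p.g.\ subspace $V$.
\end{question}

\subsection{}
The variety $X_{\bn}$ was produced by a general resolution algorithm.
\begin{question}
Describe a variety with the property in Theorem~\ref{t:res} by an explicit sequence of blowups.
\end{question}

\end{document}
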